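# Lattice Size and the Stability of Spatially Periodic Orbits in Coupled Sine Circle Maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** An orbit of spatial period $k$ of a coupled sine circle map lattice exists on every ring of $kN$ sites. We determine how its stability can depend on $N$. For nonlinearity $K\le1$ it does not depend on $N$. For stationary patterns, and for orbits of spatial and temporal period two, the ring of $2k$ sites is the least stable at every $K$ and every coupling. In general no reduction to finitely many sizes exists. For every $K>1$, we prove that any even continuous function of the wave number is, up to a positive factor and an arbitrarily small error, the growth rate of a periodic orbit whose temporal period depends only on $K$. This gives a classification. For each $K>1$, the sets of stable $N$ of orbits that are linearly unstable on some ring are exactly the finite sets closed under taking divisors.

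PACS number(s): 05.45.Ra

Spatially periodic patterns are common in oscillator arrays, chemical media and other extended systems, and coupled map lattices are among the simplest models that produce them. Such a pattern is usually computed on a small ring and then repeated to fill a large one. The large ring admits more perturbations, so one needs to know how much the small ring says about stability.

Amritkar, Gade, Gangal and Nandkumaran [1] and Gade and Amritkar [2] reduced the stability matrix of $N$ copies of a $k$-site cell to $N$ blocks of size $k\times k$, and found that enlarging the lattice imposes further conditions. Chatterjee and Gupte [3] asserted, for sine circle maps and for coupled map lattices in general, that the first block always contains the largest eigenvalue. Their general argument shows that the blocks have the same Gerschgorin discs, which does not imply equal spectral radii. Later work computed stability as a function of wave number for particular families, such as synchronised states [4,5] and travelling waves of oscillator lattices [6]. For self-adjoint periodic chains, Exner, Kuchment and Winn [7] showed that band edges occur at periodic or antiperiodic boundary conditions when cells are joined by one edge, but need not when they are joined by several. These results leave open which dependences on $N$ the orbits of a given nonlinear lattice can have.

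We answer this question for the sine circle map lattice. The reduction of Ref. [3] is valid for $K\le1$. For stationary patterns of any period, it becomes valid at all parameters when one cell is replaced by two, although the spectrum may be complex. Our main result is that for **every** $K>1$ the growth rate can have an arbitrary shape as a function of wave number. For example, at $K=1.001$ there is an orbit that is stable for $N=1,2,3,4,6,12,101$ and unstable for every other $N$. The model has only three parameters, and the freedom comes from the arrangement of phase slips within the cell.

Section I sets up the stability problem. Section II gives the reductions to one and two cells, and an explicit counterexample to the assertion of Ref. [3]. Section III derives the growth rate of phase patterns at weak coupling and constructs a suitable cycle for each $K>1$. Section IV arranges the phases to produce a prescribed growth rate and obtains the classification. Section V discusses the results.

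## I. The model and its stability matrix

The lattice evolves by

$$
\theta_{t+1}(j)=(1-\epsilon)f(\theta_t(j))+\frac\epsilon2\big[f(\theta_t(j+1))+f(\theta_t(j-1))\big]\quad \mathrm{mod}\ 1, \tag{1}
$$

where

$$
f(x)=x+\Omega-\frac K{2\pi}\sin2\pi x,
$$

$0\le\theta<1$, $K\ge0$ and $0\le\epsilon\le1$. The parameter $\Omega$ matters only mod 1. We consider orbits that avoid $\theta=0$, so that Eq. (1) is smooth near them.

Let an orbit have spatial period $k$ and temporal period $Q$. A perturbation with $v(j+k)=e^{iq}v(j)$ is multiplied in one period by

$$
M(q)=C(q)D_{Q-1}\cdots C(q)D_0,\qquad C(q)=(1-\epsilon)I+\frac\epsilon2(T_q+T_q^{-1}). \tag{2}
$$

Here $D_t=\mathrm{diag}\,f'(\theta_t(j))$, and $T_q$ is the cyclic shift on $k$ sites with $e^{iq}$ in position $(k,1)$. The spectral radius $\rho(q)$ of $M(q)$ is continuous, even and $2\pi$-periodic. We call $\ln\rho(q)$ the growth rate. On $kN$ sites the spectral radius is [1,2]

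$$
\rho_N=\max_{0\le l<N}\rho(2\pi l/N). \tag{3}
$$

We call the orbit stable on that ring if $\rho_N<1$, and unstable if $\rho_N>1$.

Equation (3) restricts the set $\mathcal N=\{N:\rho_N<1\}$ in two ways. First, $\mathcal N$ contains all divisors of its members. Second, if the orbit is unstable on some ring, then $\rho(q)>1$ on an interval, so $\mathcal N$ is finite. We shall show that for $K>1$ there is no other restriction.

We need one determinant identity. Let $A$ be cyclic tridiagonal, and multiply its corner entries $(k,1)$ and $(1,k)$ by $z$ and $z^{-1}$. The permutation expansion gives the characteristic polynomial

$$
P(\lambda)-z\prod_jA_{j,j+1}-z^{-1}\prod_jA_{j+1,j}. \tag{4}
$$

Here $P$ is monic, and its coefficients are integer polynomials in the $A_{jj}$ and the products $A_{j,j+1}A_{j+1,j}$. For $k=1,2$, entries that fall in the same position are added.

## II. Reduction to one or two cells

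### A. One cell for $K\le1$

For $K\le1$ all slopes are nonnegative. Each entry of a power of $M(q)$ is then bounded in modulus by the corresponding entry of the same power of $M(0)$. This standard Perron–Frobenius comparison gives $\rho(q)\le\rho(0)$. Hence $\rho_N=\rho_1$ for all $N$, as asserted in Ref. [3].

### B. Two cells for stationary patterns

Let $Q=1$, with slopes of either sign. By Eq. (4), the characteristic polynomial is $P(\lambda)-2\beta\cos q$, with $P$ and $\beta$ real. We use a simple case of the extreme point property of stable polynomials [8], and include its proof.

Suppose that $P-t_0$ and $P-t_1$, with $t_0<t_1$, have all their zeros in $|\lambda|<R$. Their arguments then have positive derivatives along the circle $\lambda=Re^{i\varphi}$, because this is true of each linear factor. Write $P=x+iy$ on the circle. Where $y=0$, these derivatives are $y'/(x-t_0)$ and $y'/(x-t_1)$, so $x\notin[t_0,t_1]$. Therefore no zero of $P-t$ reaches the circle as $t$ runs through $[t_0,t_1]$.

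It follows that $\{\cos q:\rho(q)<R\}$ is an interval for every $R$. The maximum in Eq. (3) is thus attained at the largest or smallest value of $\cos q$:

$$
\rho_N=\max\Big\{\rho(0),\ \rho\big(2\pi\lfloor N/2\rfloor/N\big)\Big\}\le\rho_2, \tag{5}
$$

with equality for even $N$. *A stationary pattern that is stable on $2k$ sites is stable on every ring.* This holds for any smooth local map and any coupling strength.

### C. The case $k=2$

Equation (5) also holds for $k=Q=2$, which includes the travelling waves of Ref. [3]. Let $D_0=\mathrm{diag}(a,b)$ and $D_1=\mathrm{diag}(a',b')$. Put $s=(1-\epsilon)^2$ and $u=\epsilon^2\cos^2(q/2)$. Then

$$
\mathrm{tr}\,M=s(aa'+bb')+\Gamma u,\qquad \det M=\Pi(u-s)^2,
$$

where $\Gamma=ab'+a'b$ and $\Pi=aba'b'$ satisfy $\Gamma^2\ge4\Pi$.

By rescaling $D_0$ it suffices to treat $R=1$. The conditions for $\rho<1$ are $|\det M|<1$, which defines an interval of $u$, and $1+\det M\pm\mathrm{tr}\,M>0$. If $\Pi\le0$, the last two expressions are concave in $u$. If $\Pi>0$, they are monotone on that interval, since there

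$$
|2\Pi(u-s)|=2\sqrt{\Pi\det M}<2\sqrt\Pi\le|\Gamma|.
$$

In both cases the conditions define an interval, and Eq. (5) follows.

The second cell is necessary, even for $Q=1$. Take $K\ge10$, and choose $\theta_1\in(0,\frac14)$ and $\theta_2\in(\frac12,\frac34)$ with slopes $-2$ and $2$. Then

$$
f(\theta_2)-f(\theta_1)=\theta_2-\theta_1+\frac{\sqrt{K^2-9}+\sqrt{K^2-1}}{2\pi}>4(\theta_2-\theta_1).
$$

Fix $\epsilon$ by $1-2\epsilon=(\theta_2-\theta_1)/(f(\theta_2)-f(\theta_1))$, a number in $(0,\frac14)$. Fix $\Omega$ by $f(\theta_1)+f(\theta_2)=\theta_1+\theta_2$. The pattern $(\theta_1,\theta_2)$ is then stationary, and

$$
\rho_1=2\sqrt{1-2\epsilon}<1<2(1-\epsilon)=\rho_2 .
$$

It is stable on two sites and unstable on four.

## III. Phase patterns at a period doubling point

### A. The growth rate at weak coupling

Suppose that at $\Omega=\Omega_0$ the single map has a cycle $p_t\in(0,1)$ of least period $n\ge3$ and multiplier $-1$. Define

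$$
a_t=f'(p_t),\qquad F_t=f(p_t),\qquad \Lambda_1=1,\qquad \Lambda_{t+1}=a_t\Lambda_t ,
$$

so that $\Lambda_{t+n}=-\Lambda_t$. To first order, an additive $n$-periodic forcing $\xi_t$ displaces $p_t$ by $\frac12\Lambda_t\sum_{s=t-n}^{t-1}\xi_s/\Lambda_{s+1}$. It therefore changes $\sum_t\ln|a_t|$ by $\sum_tw_t\xi_t$, where

$$
w_t=\frac1{2\Lambda_{t+1}}\sum_{s=t+1}^{t+n}\frac{f''(p_s)}{a_s}\Lambda_s . \tag{6}
$$

Sums over $t$ without limits run over one period.

A *phase pattern* is an integer sequence $s_j$ with steps $s_{j+1}-s_j\in\{0,\pm1\}$ and $s_{j+k}=s_j+W$. We take the winding $W$ to be a positive multiple of $8n$. At $\epsilon=0$ the pattern defines the orbit $\theta_t(j)=p_{t+s_j}$. No multiplier equals $1$, so the implicit function theorem continues this orbit, as in Ref. [9], to small $\epsilon$ and $\Omega=\Omega_0+\varpi\epsilon$, for any fixed $\varpi$. To first order, site $j$ feels the forcing

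$$
\epsilon\varpi+\frac\epsilon2\sum_{j'=j\pm1}(F_{t+s_{j'}}-F_{t+s_j}). \tag{7}
$$

Write the perturbation as $v_t(j)=\Lambda_{t+s_j}x_t(j)$. The prefactor is $k$-periodic in $j$ and changes sign after $n$ steps. The linearised equation becomes

$$
x_{t+1}(j)=(1-\epsilon)\frac{f'(\theta_t(j))}{a_{t+s_j}}x_t(j)+\frac\epsilon2\sum_{j'=j\pm1}\frac{\Lambda_{t+1+s_{j'}}}{\Lambda_{t+1+s_j}}x_t(j')+O(\epsilon^2).
$$

We multiply $n$ such steps and use Eqs. (6) and (7). This shows that $M(q)$ is similar to

$$
-\Big[I+\epsilon\Big(\frac n2L(q)-n+\varpi\sum_tw_t\Big)+O(\epsilon^2)\Big].
$$

The cyclic tridiagonal matrix $L(q)$ is a sum of $2\times2$ blocks, one for each bond, with factors $e^{\pm iq}$ in the corners. A step $0$ contributes $\begin{pmatrix}0&1\\1&0\end{pmatrix}$. A step $+1$, which we call a wall $\uparrow$, contributes

$$
B=\frac1n\begin{pmatrix}H_+&J_+\\J_-&H_-\end{pmatrix},\qquad
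J_\pm=\sum_ta_t^{\pm1},\qquad H_\pm=\sum_tw_t(F_{t\pm1}-F_t). \tag{8}
$$

A step $-1$, or wall $\downarrow$, contributes $B$ with the two sites interchanged.

Let $\alpha(q)$ be the largest real part of an eigenvalue of $L(q)$. By continuity of eigenvalues, uniformly in $q$,

$$
\lim_{\epsilon\downarrow0}\frac{\ln\rho(q)}\epsilon=\frac n2\alpha(q)-n+\varpi\sum_tw_t . \tag{9}
$$

Section IV needs three properties of the cycle:

- **(C1)** $\sum_tw_t\ne0$.
- **(C2)** $J_+J_-<0$ and $|J_+|\ne|J_-|$.
- **(C3)** $B$ has real eigenvalues $\nu_1<\nu_0$, with $\nu_0>1$.

We now construct such a cycle for an arbitrary $K>1$.

### B. A critical point that lands on a repelling cycle

The critical points of $f$ are $c$ and $1-c$, where $\cos2\pi c=1/K$ and $0<c<\frac14$. Let $\bar c\in(c,1-c)$ solve $f(\bar c)=f(c)+1$. These points do not depend on $\Omega$.

We use the monotone truncation $\hat f$ of $f$ (see Ref. [10]). It equals $f$ on $[c,\bar c]$, is constant on $[\bar c,1+c]$, and satisfies $\hat f(x+1)=\hat f(x)+1$. Its rotation number is continuous and nondecreasing in $\Omega$. It vanishes at $\Omega_*=K/2\pi$, and is positive for $\Omega>\Omega_*$, where $\hat f(x)>x$ everywhere.

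Put $\psi(x)=f(x)-x$. At $\Omega_*$ the orbit of $c$ increases strictly to the fixed point $\frac14$. We can therefore choose an integer $T\ge2$, and then $\Omega^*>\Omega_*$, such that

$$
T\,\psi(f^2(c))>1,\qquad f^{T+1}(c)<\tfrac14\qquad(\Omega_*\le\Omega\le\Omega^*). \tag{10}
$$

We also use two facts from one-dimensional dynamics.

* For $K>1$ the Schwarzian derivative of $f$ is negative, since $f'f'''-\frac32f''^2\le4\pi^2(K-K^2)$. Every iterate $G$ therefore obeys the minimum principle [11]: if $G'>0$ on $[x_1,x_2]$, then $G'>\min\{G'(x_1),G'(x_2)\}$ in the interior.
* A smooth circle map with non-flat critical points has no wandering interval [11,12]. That is, no interval has pairwise disjoint forward images without being attracted to a periodic orbit.

Let $l/m$, in lowest terms with $m\ge2$, lie strictly between the rotation numbers at $\Omega_*$ and $\Omega^*$. Choose $\Omega$ with $\hat f^m(\bar c)=\bar c+l$. The rotation number is then $l/m$, so $\Omega\in(\Omega_*,\Omega^*)$. A map is injective on a cycle, so the cycle of $\bar c$ has no other point on the flat piece. It is therefore a cycle of $f$ lying in $(c,\bar c]$.

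Let $x_*$ be its smallest point and put $G=f^m-l$. The map $\hat f$ cyclically permutes the arcs between consecutive cycle points, and only the arc $[\bar c-1,x_*]$ contains the flat piece. Hence $G$ maps $[c,x_*]$ increasingly onto $[\bar c-1,x_*]$, with $G'>0$ on $(c,x_*]$.

We show that the cycle is repelling for some $l/m$. The map $G$ sends a proper subinterval $(c',x_*]$ diffeomorphically onto $(c,x_*]$. Carrying these intervals along the cycle, we see that $G$ also stretches an interval ending at $\bar c$. Thus $G'>1$ somewhere to the left of $\bar c$ on the same monotone branch.

Suppose that $G'(\bar c)\le1$, and let $c''\le1-c$ be the first critical point of $G$ to the right of $\bar c$. The minimum principle gives $G'<1$ on $(\bar c,c'')$, so $[\bar c,c'']$ is attracted to $\bar c$. The arcs $f^t([\bar c,c''])$, $0\le t<m$, lie in the basins of different fixed points of $G$ on the circle and are disjoint. For $0<t<m$ they contain neither $\bar c$ nor $c$, since $G(c)\equiv\bar c$. They therefore lie in $(c,\bar c)$ and contain no critical point of $f$. This forces $c''=1-c$.

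If this happened for a sequence of fractions $l/m$ with an irrational limit, we could pass to a limiting $\Omega$. There the forward images of $(\bar c,1-c)$ would be pairwise disjoint. They would remain in $[c,\bar c]$, where $f=\hat f$, and so would have irrational rotation number. This would be a wandering interval, which is impossible.

Fix a parameter $\Omega_1$ at which the cycle is repelling. The critical value $y=f(c)$ lies on the cycle. Moreover $G(x)<x$ on $[c,x_*)$. Otherwise $G$ would have a fixed point in $(c,x_*)$, and the mean value theorem would give a point with $G'=1$ between two points with $G'>1$, against the minimum principle. Consequently *the backward orbit of $c$ in $(c,\bar c)$ converges to the same repelling cycle on which its forward orbit lands.*

### C. A cycle with multiplier $-1$

Let $y(\Omega)$ be the continuation of the periodic point $y$. All slopes on the cycle are positive, so $dy/d\Omega=\partial_\Omega G/(1-G')<0$.

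The backward orbit just found persists for initial points and parameters $(x,\Omega)$ in a fixed neighbourhood of $(c,\Omega_1)$, because the inverse of $G$ contracts near the cycle. Let $Y_n(x,\Omega)$ be the $(n-1)$th preimage of $x$. For $n\to\infty$ in a suitable residue class mod $m$, we have $Y_n\to y(\Omega)$ and $\partial_xY_n\to0$ uniformly. Consider the equations

$$
f(x)-Y_n(x,\Omega)=0,\qquad f'(x)+\partial_xY_n(x,\Omega)=0. \tag{11}
$$

The left sides converge uniformly to $(f(x)-y(\Omega),f'(x))$, which has a nondegenerate zero at $(c,\Omega_1)$. By stability of the topological degree, Eq. (11) has solutions $(p_0,\Omega_0)$ that tend to $(c,\Omega_1)$.

Each solution gives a cycle with multiplier $-1$. Its only negative slope is $a_0=-1/\Lambda_n$, so its least period is $n$. Apart from a bounded number of points with slopes bounded below, $p_1,\dots,p_{n-1}$ follow the repelling cycle. There are therefore constants $C>0$ and $\mu>1$, independent of $n$, with

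$$
\Lambda_{t'}/\Lambda_t\ge C\mu^{t'-t}\qquad(1\le t\le t'\le n). \tag{12}
$$

It follows that $0<J_+=O(n)$ and $J_-=-\Lambda_n+O(n)$. This proves (C2) for large $n$.

In Eq. (6), the term $s=n$ of the sum is $-f''(p_0)\Lambda_n^2$, and the other terms add up to $O(\Lambda_n)$. Uniformly for $0\le t<n$,

$$
w_t=-\frac{f''(c)\Lambda_n^2}{2\Lambda_{t+1}}\,(1+o(1)). \tag{13}
$$

Since $f''(c)>0$, all these weights are negative, which proves (C1).

For (C3), put $\iota_t=F_{t-1}-p_t$. This is $1$ when a new turn around the circle starts at time $t$, and $0$ otherwise. In particular $\iota_0=1$. We have $F_t-F_{t-1}=\psi(p_t)-\iota_t$. Equations (12) and (13) and dominated convergence give

$$
\frac{H_\pm}{\Lambda_n^2}\to\mp\frac{f''(c)}2\Sigma_\pm,\qquad
\Sigma_+=\sum_{t\ge1}\frac{\psi(p_t)-\iota_t}{\Lambda_t},\qquad
\Sigma_-=\sum_{t\ge0}\frac{\psi(p_t)-\iota_t}{\Lambda_{t+1}},
$$

where the series are evaluated on the forward orbit of $c$ at $\Omega_1$.

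Both series are positive. To see this, note that $\psi>0$, and consider a turn starting at time $\tau$. Then $p_\tau\in[c,f(c)]$, so $a_\tau<1$. In either series the negative contribution of this turn has modulus at most $1/\Lambda_{\tau+1}$.

By Eq. (10), the next $T$ points lie in $(c,\frac14)$, where $f$ is convex, $0<f'<1$ and $\psi$ decreases. Convexity gives $\psi(p_{t+1})\ge a_t\psi(p_t)$, so $\psi(p_t)/\Lambda_t$ does not decrease along these points. They contribute at least

$$
T\psi(f^2(c))/\Lambda_{\tau+1}>1/\Lambda_{\tau+1}
$$

to either series. Each turn therefore has a positive total.

Thus $H_+<0<H_-$, both of order $\Lambda_n^2$, whereas $J_+J_-=O(n\Lambda_n)$. The eigenvalues of $B$ are real and asymptotic to $H_\pm/n$, which proves (C3). Hence *for every $K>1$ there is a cycle satisfying (C1)–(C3).* We fix one, together with its $n$ and $\Omega_0$.

## IV. Orbits with a prescribed growth rate

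By Eq. (4), we may replace both off-diagonal entries of every wall by $i\omega$, where $\omega=\sqrt{-J_+J_-}/n$, provided that we replace $e^{iq}$ by

$$
z=\chi e^{iq},\qquad \chi=|J_+/J_-|^{W/2}\ne1. \tag{14}
$$

Here we used that there are $W$ more walls $\uparrow$ than $\downarrow$, and that $4$ divides $W$. This is the imaginary gauge transformation of Hatano and Nelson [13]. Call the resulting symmetric wall matrix $\hat B$.

A *chain* will mean a cyclic tridiagonal matrix with diagonal entries $d_j$, symmetric hoppings $h_j$, and corner factors $z^{\pm1}$. Its *abscissa* is the largest real part of its eigenvalues, as a function of $q$.

For fixed $W$, call a function *attainable* if it is a uniform limit of functions $A\alpha+A'$, where $A>0$, $A'$ is real, and $\alpha$ belongs to a phase pattern of winding $W$. Attainable functions are closed under uniform limits, positive multiples and addition of constants. We may therefore take the limits below one after another.

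### A. Widely separated walls

The first step is of the kind used for eigenvalues of multi-pulse solutions [14]. The spectral projector of $\hat B$ for $\nu_0$ is

$$
\phi\phi^{T}=\frac{\hat B-\nu_1}{\nu_0-\nu_1},\qquad \phi=(\phi_1,\phi_2)^T .
$$

Thus $\phi_1\phi_2$ is nonzero and imaginary, while $\phi_1^2$ and $\phi_2^2$ are real and of opposite sign. Put $r=1/\nu_0$.

Fix a cyclic sequence of walls of winding $W$. After the $j$th wall insert $X+b_j$ sites that belong to no wall, where the $b_j$ are fixed integers and $X\to\infty$. Write $\lambda=\nu+1/\nu$ with $|\nu|>1$. A path of $m$ sites with unit hoppings has resolvent entries

$$
\mathcal G_{11}=\mathcal G_{mm}=\frac1\nu\,\frac{1-\nu^{-2m}}{1-\nu^{-2m-2}},\qquad
\mathcal G_{1m}=\frac{(1-\nu^{-2})\nu^{-m}}{1-\nu^{-2m-2}}.
$$

Eliminating these paths by a Schur complement gives the eigenvalue equation

$$
\det(\nu-\mathcal B-V)=0.
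$$

Here $\mathcal B$ is the direct sum of the wall matrices. The matrix $V$ joins facing ends of successive walls by $\mathcal G_{1m}$, with the factors $z^{\pm1}$ on one link, and has diagonal entries $O(|\nu|^{-2X})$.

Consider a half-plane $\mathrm{Re}\,\lambda\ge\lambda_1$, with $\lambda_1$ slightly below $\lambda_0=\nu_0+r$. In it, $\nu$ stays away from $\nu_1$ and from the unit circle. Since $\mathcal B$ is diagonalisable, every solution there satisfies $\nu-\nu_0=O(|\nu|^{-X})$. This is exponentially small, and hence it is $O(r^X)$.

Set $\nu=\nu_0+(1-r^2)r^Xx$. In an eigenbasis of $\mathcal B$, divide the rows belonging to $\nu_0$ by $(1-r^2)r^X$. The matrix then converges, locally uniformly in $x$ and uniformly in $q$, to a block triangular matrix with diagonal blocks $x-L_1(q)$ and $(\nu_0-\nu_1)I$. The chain $L_1$ has one site per wall, zero diagonal, and hoppings

$$
h_j=\phi_2^2\,r^{b_j}\ \ (\uparrow\downarrow),\qquad
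h_j=\phi_1^2\,r^{b_j}\ \ (\downarrow\uparrow),\qquad
h_j=\phi_1\phi_2\,r^{b_j}\ \ (\uparrow\uparrow\text{ or }\downarrow\downarrow). \tag{15}
$$

By Hurwitz's theorem, the eigenvalues in the half-plane are $\lambda_0+(1-r^2)^2r^X(x+o(1))$, where $x$ runs over the eigenvalues of $L_1(q)$. Hence *the abscissa of every chain (15) is attainable.*

### B. An arbitrary diagonal

The parameters in Eq. (15) are discrete. We obtain continuous ones from the lengths of long blocks. Put $u=|\phi_2^2|$ and $v=|\phi_1^2|$, and take all exponents inside a block to be zero.

A *resonator* is the block $(\uparrow\downarrow)^\ell$. It is a real symmetric path whose hoppings have moduli $u,v,\dots,u$. Its top eigenvalue $E$ is simple, and the end components of the eigenvector are nonzero and equal up to sign. After a change of signs that makes the hoppings positive, the row sums give $E<u+v$. A constant trial vector gives $E\to u+v$ as $\ell\to\infty$. We may thus write

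$$
E^2=u^2+v^2+2uv\cos\kappa,\qquad \kappa\downarrow0 .
$$

A *spacer* is the block $(\uparrow\downarrow)^{m-1}\uparrow$, with $m$ odd and $m\kappa<\pi$. Its nonzero eigenvalues have squares $u^2+v^2+2uv\cos(\pi l/m)$, $0<l<m$, so its spectrum lies below $E$. By the three-term recursion, its characteristic polynomial at $E$ equals $E(uv)^{m-1}\sin m\kappa/\sin\kappa$. With the first site removed, it equals

$$
(uv)^{m-1}\big[\sin m\kappa+(u/v)\sin(m-1)\kappa\big]/\sin\kappa .
$$

Cramer's rule gives the resolvent entries at its first and last sites:

$$
\begin{aligned}
E\,\mathcal G_{\rm ff}(m)&=1+\frac uv(\cos\kappa-\sin\kappa\cot m\kappa),\\
E\,\mathcal G_{\rm ll}(m)&=1+\frac vu(\cos\kappa-\sin\kappa\cot m\kappa),\\
E\,\mathcal G_{\rm fl}(m)&=\frac{\sin\kappa}{\sin m\kappa}.
\end{aligned} \tag{16}
$$

The sign in the last line uses that $m$ is odd.

Form a chain from $W$ units. Unit $j$ is a resonator followed by a spacer with $m=m_j$, and has winding one. By Eq. (15), we can join its resonator to its spacer by $\phi_1^2r^a$, and its spacer to the next resonator by $\phi_1\phi_2r^{a+b_j}$.

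Let $a\to\infty$. We eliminate the spacers and project on the top eigenvectors of the resonators, exactly as in Sec. IV A. The rightmost eigenvalues are $E+C'r^{2a}(x+o(1))$, with $C'>0$, where $x$ runs over the eigenvalues of the $W$-site chain

$$
d_j=\mathcal G_{\rm ff}(m_j)-y_{j-1}^2\,\mathcal G_{\rm ll}(m_{j-1}),\qquad
h_j=iy_j\,\mathcal G_{\rm fl}(m_j),\qquad y_j=\sqrt{u/v}\;r^{b_j}. \tag{17}
$$

We have dropped a sign common to all $h_j$, which does not affect Eq. (4) because $W$ is even. The abscissa of this chain is therefore attainable.

Now prescribe real numbers $d_j^*$ and a power $\delta$ of $r$. Choose the $b_j$ so that $y_j=y$ for odd $j$ and $y_j=y\delta$ for even $j$, with $r\kappa^{3/4}<y\le\kappa^{3/4}$. Multiply the chain (17) by $E/(y\sin\kappa)$ and subtract a common constant from the diagonal. The result is

$$
d_j=-\frac u{vy}\cot m_j\kappa-\frac{y_{j-1}^2}{y\sin\kappa}\Big(1+\frac vu\cos\kappa\Big)+\frac{vy_{j-1}^2}{uy}\cot m_{j-1}\kappa,
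\qquad h_j=\frac{iy_j}{y\sin m_j\kappa}.
$$

The first two terms add up to $d_j^*$ when $m_j\kappa$ is replaced by a suitable angle $\pi/2+O(\kappa^{1/2})$. Rounding this angle to an odd multiple of $\kappa$ causes an error $O(\kappa/y)=O(\kappa^{1/4})$. The third term is $O(y)$.

Letting $\ell\to\infty$, we conclude that *the abscissa is attainable for every chain with*

$$
d_1,\dots,d_W\ \text{arbitrary real numbers},\qquad (h_j)=(i,\,i\delta,\,i,\,i\delta,\dots). \tag{18}
$$

### C. An arbitrary curve

By Eq. (4), the chain (18) has characteristic polynomial

$$
P_{d,\delta}(\lambda)-\delta^{W/2}Z(q),\qquad Z(q)=\chi e^{iq}+\chi^{-1}e^{-iq}.
$$

The polynomial $P_{d,\delta}$ is real, and

$$
P_{d,0}(\lambda)=\prod_{l=1}^{W/2}\big[(\lambda-d_{2l-1})(\lambda-d_{2l})+1\big].
$$

Let $P_0$ be a real monic polynomial of degree $W$ whose zeros are simple and satisfy $0<|\mathrm{Im}\,\zeta|<1$. A conjugate pair $\zeta,\bar\zeta$ is produced by the diagonal entries $\mathrm{Re}\,\zeta\pm\sqrt{1-(\mathrm{Im}\,\zeta)^2}$. This gives a smooth local inverse of $d\mapsto P_{d,0}$ at $P_0$.

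By the implicit function theorem, for any real polynomial $S$ of degree less than $W$ and all small $\delta$, we can arrange that $P_{d,\delta}=P_0-\delta^{W/2}S$. The eigenvalue near a zero $\zeta$ of $P_0$ is then

$$
\zeta+\delta^{W/2}\,\frac{S(\zeta)+Z(q)}{P_0'(\zeta)}+O(\delta^W). \tag{19}
$$

Let $g$ be real, even, continuous and $2\pi$-periodic, and let $\eta>0$. By uniform continuity there is $A>0$ with

$$
g(q')-A+A\cos(q-q')<g(q)+\eta/4\qquad\text{for all }q,q'.
$$

For a fine enough grid $q_1,\dots,q_m$, the maximum of the functions

$$
g_l(q)=g(q_l)-A+A\cos(q-q_l)
$$

is then within $\eta/4$ of $g$. Since $g$ is even, this remains true if the functions $g_l(-q)$ are included. Take $m$ divisible by $n$ and set $W=8m$. This fixes $\chi$.

Because $\chi\ne1$, the real and imaginary parts of $Z(q)$ are nonzero multiples of $\cos q$ and $\sin q$. Hence there are complex numbers $\gamma_l\ne0$ with

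$$
A\cos(q-q_l)=\mathrm{Re}\,[\gamma_lZ(q)].
$$

It remains to choose $P_0$ and $S$. Put $\zeta_l=il/(m+1)$ and $\Pi(\lambda)=\prod_{l=1}^m(\lambda-\zeta_l)(\lambda-\bar\zeta_l)$. Let $\xi_l$ be a cube root of $1/(\gamma_l\Pi'(\zeta_l)^4)$ with positive real part. For small $\tau>0$ define

$$
P_0(\lambda)=\Pi(\lambda)\prod_{l=1}^m\big[(\lambda-\zeta_l+\tau\xi_l)(\lambda-\bar\zeta_l+\tau\bar\xi_l)\big]^3 .
$$

This polynomial has degree $W$. Its zeros $\zeta_l,\bar\zeta_l$ lie on the imaginary axis and all others lie to the left. Also $\tau^3/P_0'(\zeta_l)\to\gamma_l$ as $\tau\to0$.

Fix a small $\tau$, and split the triple zeros slightly, in conjugate pairs, so that all zeros are simple. We can do this with $|(\tau^3/P_0'(\zeta_l)-\gamma_l)Z(q)|<\eta/4$ for all $l$ and $q$. By interpolation, choose a real $S$ of degree less than $2m$ with

$$
S(\zeta_l)=\tau^{-3}P_0'(\zeta_l)\,(g(q_l)-A).
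$$

For small $\delta$, only the eigenvalues near $\zeta_l$ and $\bar\zeta_l$ can be rightmost. By Eq. (19), their real parts, multiplied by $\tau^3\delta^{-W/2}$, converge uniformly to functions within $\eta/4$ of $g_l(q)$ and $g_l(-q)$. Thus an attainable function lies within $\eta/2$ of $g$.

The resulting patterns have no shorter spatial period. The pairs $(d_{2l-1},d_{2l})$ are distinct, so for large $\ell$ the sequence $(m_j,b_j)$ is not a repetition of a shorter one. The junctions $\uparrow\uparrow$ mark the ends of the units, so the same holds for the sequence of steps. For $n\ge3$ the uncoupled orbit determines the steps, and a small coupling preserves its least periods.

Finally, by (C1), the parameter $\varpi$ in Eq. (9) supplies any additive constant. We have proved the following.

**Theorem.** *For every $K>1$ there are $n$ and $\Omega_0$ with the following property. Given a real, even, continuous, $2\pi$-periodic function $g$ and $\eta>0$, there are $k$, $\varpi$ and $\sigma>0$ such that, for all sufficiently small $\epsilon>0$, the lattice (1) at $\Omega=\Omega_0+\varpi\epsilon$ has an orbit of least spatial period $k$ and least temporal period $n$ with*

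$$
\max_q\left|\frac{\ln\rho(q)}{\sigma\epsilon}-g(q)\right|<\eta .
$$

### D. The stable lattice sizes

Let $\mathcal N$ be a nonempty finite set closed under taking divisors. Let $\mathcal Z$ be the finite set of angles $2\pi l/N$ with $N\in\mathcal N$. If $N\notin\mathcal N$, then $N$ divides no member of $\mathcal N$, so $2\pi/N\notin\mathcal Z$. For all large $N$, some multiple of $2\pi/N$ lies in the middle third of a fixed gap of $\mathcal Z$. Hence there is $\Delta>0$ such that every $N\notin\mathcal N$ has an angle $2\pi l/N$ at distance at least $2\Delta$ from $\mathcal Z$.

Apply the theorem with

$$
g(q)=\min\{1,\ \mathrm{dist}(q,\mathcal Z)/\Delta-1\},\qquad \eta=\tfrac12 .
$$

Equation (3) gives $\rho_N<1$ for $N\in\mathcal N$ and $\rho_N>1$ for all other $N$. The empty set is obtained from $g\equiv1$.

These conclusions rest on strict inequalities on compact sets of $q$. The orbit persists under small parameter changes, because its multipliers are near $-1$. Together with Secs. I and II A, this gives the classification.

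**Corollary.** *For $0\le K\le1$, the stability of a periodic orbit is independent of $N$. For each $K>1$, a set $\mathcal N$ is the set of stable $N$ of an orbit that is unstable on some ring if and only if it is finite and closed under taking divisors. Each such set occurs on an open set of parameters $(\Omega,\epsilon)$, with instability for every $N\notin\mathcal N$.*

## V. Conclusions and discussion

The reduction of a ring of $kN$ sites to its basic cell holds for all periodic orbits of the coupled sine circle map lattice exactly when $K\le1$. Above this value, no finite list of replica numbers can replace the single cell, even at a fixed temporal period. Two cells do suffice for stationary patterns and for $k=Q=2$, for any local map.

The construction uses two features of a phase slip. The negative product $J_+J_-$ produces complex eigenvalues. The inequality $|J_+|\ne|J_-|$ makes $Z(q)$ trace an ellipse rather than a segment, so that each eigenvalue can be most unstable at a wave number of our choice. Both features arise although the coupling in Eq. (1) is positive and symmetric. Sections III A and IV apply unchanged to any smooth local map with an additive parameter and a cycle satisfying (C1)–(C3).

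The orbits we construct have large spatial periods and small growth rates, and we have not estimated the size of their parameter regions. We have not classified the stable sets of marginal orbits, for which $\max_q\rho(q)=1$. It also remains open whether two cells suffice when $Q=2$ and $k>2$.
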